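\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{thm-restate}
\usepackage{url}
\usepackage{hyperref}

\newcommand{\vv}{\mathsf{v}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\E}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}

\title{Islands and choosability of graphs with no $K_t$ minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hadwiger asked in 1943 whether $t-1$ colors suffice for all graphs with no $K_t$ minor. For list coloring, the first bound of smaller order than the $O(t\sqrt{\log t})$ of Kostochka and Thomason is due to Norin and Postle, who showed that lists of size $O(t(\log t)^{\beta})$ suffice whenever $\beta>\frac14$. Their proof, like the recent proofs of a linear bound, depends on linking many small minors together in a highly connected graph.

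We give a short, self-contained proof of their theorem, with the stronger bound $O(t\log\log t)$. It uses no linkages, no highly connected subgraphs and no density increment.

The key step is to find, in any graph with no $K_t$ minor, a non-empty set of $O(t\log t)$ vertices each of which has $O(t\log\log t)$ neighbors outside the set. We do this by differentiating the expected number of components of a random induced subgraph.
\end{abstract}

\section{Introduction}

We consider only finite graphs without loops or parallel edges. A \emph{minor} of a graph is anything that arises from it by deleting vertices, deleting edges and contracting edges. Hadwiger~\cite{Had43} conjectured that $t-1$ colors are enough to color a graph which does not have the complete graph $K_t$ as a minor. A counterexample has recently been given by OpenAI~\cite{OAI26a}, while Norin and Steiner~\cite{NS26} have shown that $O(t)$ colors are always enough.

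Our subject is the list version of the problem. Suppose that each vertex $v$ of a graph $G$ has a list $L(v)$ of colors. An \emph{$L$-coloring} is a proper coloring in which each vertex receives a color from its own list. The \emph{list chromatic number} $\chi_\ell(G)$ is the least $k$ such that an $L$-coloring exists whenever all the lists have size at least $k$. For over thirty years the best order of magnitude known came from applying the greedy algorithm to the following result of Kostochka and Thomason.

\begin{thm}[\cite{Kos84,Tho84}]\label{t:KT}
The minimum degree of a non-null graph with no $K_t$ minor is $O(t\sqrt{\log t})$.
\end{thm}

Norin, Postle and Song~\cite{NPS23} were the first to go below this order for ordinary coloring. Norin and Postle then did so for lists.

\begin{thm}[\cite{NP23}]\label{t:NP}
Fix $\beta>\frac14$. If $G$ has no $K_t$ minor, then $\chi_\ell(G)=O(t(\log t)^{\beta})$.
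\end{thm}

Besides Theorem~\ref{t:KT}, the proof in~\cite{NP23} has five ingredients:
\begin{itemize}
\item[(a)] the density increment theorem of~\cite{NPS23}, which supplies small dense subgraphs;
\item[(b)] a theorem of~\cite{NPS23} which links many dense subgraphs of a highly connected graph into a $K_t$ minor;
\item[(c)] a tight bound on the number of edges of an unbalanced bipartite graph with no $K_t$ minor;
\item[(d)] a lemma which extracts a highly connected minor attached to few other vertices;
\item[(e)] a list coloring bound for small graphs, derived from a theorem of Alon~\cite{Alo92}.
\end{itemize}

Theorem~\ref{t:NP} has since been strengthened several times. Postle~\cite{Pos20} obtained $O(t(\log\log t)^6)$. Delcourt and Postle~\cite{DP25} found a shorter substitute for (a) and proved $O(t\log\log t)$ for ordinary coloring, a bound which Gu and Xu extended to lists (see~\cite{GX26}). Finally, OpenAI~\cite{OAI26b} proved that $\chi_\ell(G)=O(t)$. Gu and Xu~\cite{GX26} shortened that proof, and Postle and Wood~\cite{PW26} made its constant explicit. All of these arguments find small dense subgraphs and join minors in them by disjoint paths, with more elaborate constructions in place of (b).

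The purpose of this paper is to prove Theorem~\ref{t:NP} without this machinery. We need neither (a), (b), (d) nor Theorem~\ref{t:KT}, and we prove what we need of (c) and (e) in a few lines each. Apart from the inequalities of Markov and Chernoff, everything is proved from first principles. The argument gives the following.

\begin{restatable}{thm}{Main}\label{t:main}
If $t\geq 3$ and $G$ has no $K_t$ minor, then $\chi_\ell(G)=O(t\log\log t)$.
\end{restatable}

Since $\log\log t\leq(\log t)^{\beta}/\beta$, this implies Theorem~\ref{t:NP}, even for all $\beta>0$. As explained above, the bound itself is known. What is new is the proof, and the structural result behind it.

Following Esperet and Ochem~\cite{EO16}, we call a non-empty set $X\subseteq V(G)$ a \emph{$k$-island} if each vertex of $X$ has at most $k$ neighbors outside $X$.

\begin{restatable}{thm}{Island}\label{t:island}
Let $t\geq 3$ be an integer, and let $G$ be a non-null graph with no $K_t$ minor. Then $G$ has a $64t(\log\log t+3)$-island with at most $80t\log t$ vertices.
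\end{restatable}

Theorem~\ref{t:main} follows by coloring everything outside an island first, and the island last. Norin and Postle finish their proof in the same way, but they construct a small set which has few outside neighbors \emph{in total}. The coloring only requires few outside neighbors \emph{per vertex}, and this relaxation is what allows us to avoid connectivity. Islands in minor-closed classes were previously studied by Dvo\v{r}\'ak and Norin~\cite{DN17}, who related them to separators and bootstrap percolation in their work on clustered coloring.

\subsubsection*{Outline of Paper}

To prove Theorem~\ref{t:island}, we keep each of the $n$ vertices of $G$ with a probability $p$ of order $1/t$, and consider the expected number $f(p)$ of components of the resulting induced subgraph. Trivially $f(p)\leq pn$, and the absence of a $K_t$ minor forces $f(p)=\Omega(pn/\log t)$. So there is a value of $p$ at which $f$ does not decrease quickly. Now the rate at which $f$ decreases measures how much the neighborhoods of the components overlap. If they overlap little, then the closed neighborhood of a typical component becomes an island once a few vertices are removed.

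Section~\ref{s:prelim} recalls two standard facts. Section~\ref{s:bip} contains the only argument in the proof of Theorem~\ref{t:island} which builds a complete minor. We study the function $f$ in Section~\ref{s:random} and deduce Theorem~\ref{t:island} in Section~\ref{s:island}. Small graphs are colored in Section~\ref{s:small}, and Theorem~\ref{t:main} is proved in Section~\ref{s:final}. We close with a question in Section~\ref{s:remarks}.

\subsubsection*{Notation}

A graph $G$ has $\vv(G)$ vertices, $\ee(G)$ edges and independence number $\alpha(G)$. For $X\subseteq V(G)$, the subgraph induced by $X$ is $G[X]$, the result of deleting $X$ is $G\setminus X$, and $N[X]$ consists of $X$ together with all vertices that have a neighbor in $X$. We call $X$ \emph{connected} if it is non-empty and $G[X]$ is connected, and we identify components with their vertex sets. We write $\log$ for the natural logarithm.

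\section{Preliminaries}\label{s:prelim}

The two facts in this section are used only for coloring small graphs. The first is due to Duchet and Meyniel, and we include their argument.

\begin{thm}[\cite{DM82}]\label{t:DM}
If $G$ has no $K_t$ minor, then $\vv(G)\leq 2(t-1)\alpha(G)$.
\end{thm}

\begin{proof}
We use induction on $t$, the case $t=1$ being trivial. Both sides are additive over components, so let $G$ be connected. Take a maximal connected set $D$ with $|D|\leq 2\alpha(G[D])$. A vertex at distance two from $D$ could be added to $D$ together with one of its neighbors in $N[D]$, so $N[D]=V(G)$. Hence $G\setminus D$ has no $K_{t-1}$ minor, and $\vv(G)\leq 2\alpha(G)+2(t-2)\alpha(G)$.
\end{proof}

The second is the Chernoff bound (see~\cite[Theorem 2.1]{JLR00}).

\begin{lem}\label{l:chernoff}
If $Y$ is a binomial random variable with mean $\mu$, then $\Pr[Y\leq\mu/2]\leq e^{-\mu/8}$.
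\end{lem}

\section{Unbalanced bipartite graphs}\label{s:bip}

The next lemma is a crude relative of~\cite[Theorem 3.2]{NP23}. Its proof borrows two steps from Norin and Postle, namely identifying two neighbors of a vertex and contracting at random. Where they go on to use a lemma on minors in very dense graphs, a union bound is enough for us.

\begin{lem}\label{l:bip}
Let $t\geq 3$, and let $H$ be a bipartite graph with parts $A$ and $B$ and with no $K_t$ minor. If all vertices of $A$ have degree at most $2t$, then
$$\ee(H)\leq t|A|+(2t\log t)|B|.$$
\end{lem}

\begin{proof}
Let $H$ be a counterexample with as few vertices as possible. It has an edge, so we can fix $a\in A$. Then $\deg(a)>t$, since otherwise deleting $a$ leaves a smaller counterexample. Let $X$ consist of $t$ neighbors of $a$.

Consider distinct $u,v\in X$, and let $c$ be the number of their common neighbors other than $a$. Delete $a$ and identify $u$ with $v$. The result is a minor of $H$, because $uav$ is a path. It is bipartite, has one vertex fewer in each part, still satisfies the degree condition, and has $\ee(H)-\deg(a)-c$ edges. As it is not a counterexample, we have $\deg(a)+c>t+2t\log t$. Therefore $c>2t\log t-t\geq t\log t$.

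Now let each vertex of $A$ that has a neighbor in $X$ pick one such neighbor, uniformly and independently, and contract all the picked edges. Given distinct $u,v\in X$, each of their common neighbors picks $u$ or $v$ with probability at least $2/t$, and if it does then $u$ and $v$ become adjacent. So they stay non-adjacent with probability at most $(1-2/t)^{t\log t}\leq t^{-2}$. There are fewer than $t^2$ pairs, so in some outcome $X$ becomes a clique. This is a $K_t$ minor of $H$, a contradiction.
\end{proof}

\section{Components of random subsets}\label{s:random}

Throughout this section $G$ is a graph with $n\geq 1$ vertices. For $0<p<1$, let $S\subseteq V(G)$ contain each vertex independently with probability $p$. A connected set $C$ is a component of $G[S]$ exactly when $S\cap N[C]=C$, and this has probability
$$w_p(C)=p^{|C|}(1-p)^{|N[C]|-|C|}.$$
The expected number of components of $G[S]$ is thus the polynomial
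$$f(p)=\sum_C w_p(C),$$
where, here and below, $C$ ranges over all connected sets of $G$. Clearly $0<f(p)\leq\E|S|=pn$. Keeping only the terms with $|C|=1$ gives
\begin{equation}\label{e:isolated}
\sum_{v\in V(G)}(1-p)^{\deg(v)}\leq\frac{f(p)}{p}.
\end{equation}
The left side is the expected number of vertices with no neighbor in $S$.

We first show that excluding a minor keeps $f$ large.

\begin{lem}\label{l:many}
If $t\geq 3$, $G$ has no $K_t$ minor and $\frac1{8t}\leq p\leq\frac1{4t}$, then
$$f(p)\geq\frac{n}{24t\log t}.$$
\end{lem}

\begin{proof}
Partition $V(G)$ into sets $S_1,\ldots,S_{2t},A$ at random. Each vertex, independently, goes to each $S_i$ with probability $p$, and to $A$ with the remaining probability $q=1-2tp\geq\frac12$. Let $B$ be the set of all components of the graphs $G[S_1],\ldots,G[S_{2t}]$. Define a bipartite graph $H$ with parts $A$ and $B$ as follows: whenever $v\in A$ has a neighbor in $S_i$, join $v$ to exactly one component of $G[S_i]$ containing such a neighbor. Then $H$ is a minor of $G$ in which the vertices of $A$ have degree at most $2t$, so Lemma~\ref{l:bip} applies to $H$ in every outcome.

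We have $\E|A|=qn$ and $\E|B|=2tf(p)$, and by~\eqref{e:isolated},
$$\E\,\ee(H)=2tq\sum_{v\in V(G)}\left(1-(1-p)^{\deg(v)}\right)\geq 2tq\left(n-\frac{f(p)}{p}\right).$$
Taking expectations in Lemma~\ref{l:bip} therefore yields
$$2tq\left(n-\frac{f(p)}{p}\right)\leq tqn+(4t^2\log t)f(p).$$
After dividing by $tq$ and rearranging, we obtain
$$n\leq\left(\frac2p+\frac{4t\log t}{q}\right)f(p)\leq(16t+8t\log t)f(p)\leq(24t\log t)f(p),$$
as required.
\end{proof}

The following lemma is the heart of the paper, and it holds for all graphs. It was suggested by the argument of Censor-Hillel, Ghaffari and Kuhn~\cite{CGK14} that in a highly connected graph the components of a random subset merge rapidly as more vertices are sampled. The differentiation with which the proof begins is standard in percolation theory (see~\cite[Chapter 4]{Gri99}).

\begin{lem}\label{l:slow}
Suppose that $0<p<1$ and $\lambda\geq 0$ satisfy $-f'(p)\leq\lambda f(p)$. Then $G$ has an $(8\lambda+9/p)$-island with at most $2\lambda+2n/f(p)$ vertices.
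\end{lem}

\begin{proof}
For every connected set $C$ we have
$$(1-p)\frac{d}{dp}w_p(C)=w_p(C)\left(\frac{|C|}{p}-|N[C]|\right).$$
Sum this over $C$. Since $\sum_C w_p(C)|C|=\E|S|=pn$, we get
\begin{equation}\label{e:size}
\sum_C w_p(C)\,|N[C]|=n-(1-p)f'(p)\leq n+\lambda f(p).
\end{equation}

Let $R(C)$ be the set of vertices in $N[C]$ which have at least $1/p$ neighbors outside $N[C]$. We claim that
\begin{equation}\label{e:R}
\sum_C w_p(C)\,|R(C)|\leq 4\left(\lambda+\frac1p\right)f(p).
\end{equation}
For $v\in V(G)$, let $j(v)$ be the number of components $C$ of $G[S]$ with $v\in N[C]$. Let $Z$ be the number of pairs $(v,C)$ such that $C$ is a component of $G[S]$, $v\in N[C]$ and $j(v)\geq 2$. We estimate $\E Z$ in two ways.

Since $j\leq 2(j-1)$ for $j\geq 2$, we have
$$Z=\sum_{v:\,j(v)\geq 2}j(v)\leq 2\sum_{v:\,j(v)\geq 1}(j(v)-1)=2\Big(\sum_{v}j(v)-n+|\{v: j(v)=0\}|\Big).$$
The expectation of $\sum_v j(v)$ is the left side of~\eqref{e:size}. A vertex with $j(v)=0$ has no neighbor in $S$, so the expected number of such vertices is bounded by~\eqref{e:isolated}. Hence $\E Z\leq 2(\lambda+1/p)f(p)$.

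On the other hand, fix a connected set $C$ and a vertex $v\in R(C)$. Whether $C$ is a component of $G[S]$ depends only on $S\cap N[C]$. It is therefore independent of the event that $v$ has a neighbor in $S\setminus N[C]$, which has probability at least $1-(1-p)^{1/p}\geq\frac12$. If both events occur, then this neighbor lies in a component other than $C$, so $j(v)\geq 2$ and $Z$ counts the pair $(v,C)$. Hence $\E Z\geq\frac12\sum_C w_p(C)|R(C)|$, and~\eqref{e:R} follows.

Now choose a connected set at random, taking $C$ with probability $w_p(C)/f(p)$. By~\eqref{e:size}, \eqref{e:R} and Markov's inequality, each of the inequalities
$$|N[C]|\leq 2\lambda+\frac{2n}{f(p)}\qquad\text{and}\qquad|R(C)|\leq 8\lambda+\frac8p$$
fails with probability strictly less than $\frac12$. Fix $C$ satisfying both, and let $X=N[C]\setminus R(C)$. The vertices of $C$ have no neighbors outside $N[C]$, so $X$ contains $C$ and is non-empty. Each vertex of $X$ has fewer than $1/p$ neighbors outside $N[C]$, and at most $8\lambda+8/p$ neighbors in $R(C)$. Thus $X$ is the required island.
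\end{proof}

\section{Proof of Theorem~\ref{t:island}}\label{s:island}

It remains to choose $p$. We recall the statement.

\Island*

\begin{proof}
Let $n=\vv(G)$. We have $f(\frac1{8t})\leq\frac{n}{8t}$, while $f(\frac1{4t})\geq\frac{n}{24t\log t}$ by Lemma~\ref{l:many}. So
$$\log f\left(\frac1{8t}\right)-\log f\left(\frac1{4t}\right)\leq\log(3\log t).$$
The mean value theorem, applied to $\log f$, gives $p\in(\frac1{8t},\frac1{4t})$ with
$$-\frac{f'(p)}{f(p)}\leq 8t\log(3\log t)=:\lambda.$$
Apply Lemma~\ref{l:slow} with these $p$ and $\lambda$. In the resulting island, the number of outside neighbors of each vertex is at most
$$8\lambda+\frac9p\leq 64t(\log\log t+\log 3)+72t\leq 64t(\log\log t+3).$$
As $\log(3\log t)\leq 2\log t$, a second use of Lemma~\ref{l:many} bounds its size by
$$2\lambda+\frac{2n}{f(p)}\leq 32t\log t+48t\log t=80t\log t,$$
which completes the proof.
\end{proof}

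\section{List coloring small graphs}\label{s:small}

To color an island we split the colors into palettes at random, as in~\cite{Alo92,NP23}, and spend each palette on halving the number of uncolored vertices. The resulting bound for small graphs with no $K_t$ minor is not new, and a similar greedy step appears in~\cite{GX26}.

\begin{lem}\label{l:small}
Let $\rho$ and $m$ be positive integers, and let $G$ be a graph in which every induced subgraph $H$ satisfies $\alpha(H)\geq\vv(H)/\rho$. If $\vv(G)\leq 2^{m-1}\rho$ and $m\,\vv(G)<e^{\rho/4}$, then $\chi_\ell(G)\leq 2m\rho$.
\end{lem}

\begin{proof}
Let lists of size $2m\rho$ be given. Put each color into one of $m$ palettes, uniformly and independently. By Lemma~\ref{l:chernoff}, a given list has fewer than $\rho$ colors in a given palette with probability at most $e^{-\rho/4}$. Since $m\,\vv(G)<e^{\rho/4}$, we can fix the palettes so that every list has at least $\rho$ colors in every palette.

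We use the first $m-1$ palettes in successive rounds. In a round, we go through the colors $c$ of the palette one by one, and give $c$ to a largest independent set of uncolored vertices whose lists contain $c$. Let $U$ be the set of vertices still uncolored at the end of the round, and let $U_c$ consist of those vertices of $U$ whose lists contain $c$. All of $U_c$ was available when $c$ was considered, so $c$ was given to at least $|U_c|/\rho$ vertices. Summing over the palette, the round colored at least $\sum_c|U_c|/\rho\geq|U|$ vertices. Thus at most half of the vertices which entered the round uncolored remain so.

After $m-1$ rounds at most $\rho$ vertices are uncolored. Each has at least $\rho$ colors in the last palette, so they can be given distinct colors from it.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:final}

We can now prove the coloring bound, and with it Theorem~\ref{t:NP}.

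\Main*

\begin{proof}
Let
$$k=\lceil 64t(\log\log t+3)\rceil\qquad\text{and}\qquad m=\lceil\log_2(80\log t)\rceil.$$
A graph with no $K_t$ minor has no larger complete minor either. So we may take $t$ to be large enough that $80mt\log t<e^{t/2}$. We show by induction on $\vv(G)$ that $\chi_\ell(G)\leq k+4mt$, which is $O(t\log\log t)$.

There is nothing to prove for the null graph. Otherwise, let $L$ assign lists of size at least $k+4mt$ to the vertices of $G$. By Theorem~\ref{t:island}, $G$ has a $k$-island $X$ with $|X|\leq 80t\log t\leq 2^{m-1}\cdot 2t$. By induction, $G\setminus X$ has an $L$-coloring. From the list of each vertex of $X$, remove the colors used on its neighbors outside $X$. At least $4mt$ colors remain in each list. By Theorem~\ref{t:DM}, Lemma~\ref{l:small} applies to $G[X]$ with $\rho=2t$, so $G[X]$ can be colored from the remaining lists. Together the two colorings form an $L$-coloring of $G$.
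\end{proof}

\section{Further Improvements}\label{s:remarks}

Theorem~\ref{t:island} takes the place of the bound in~\cite{NP23} on the order of highly connected graphs with no $K_t$ minor. We neither use nor reprove that bound.

The factor $\log\log t$ enters our proof twice, once in Theorem~\ref{t:island} and once in coloring the island. The second loss can be avoided, at the cost of a much longer argument: graphs with no $K_t$ minor and at most $t^{11/10}$ vertices have list chromatic number $O(t)$~\cite{OAI26b}. A positive answer to the following question would reduce the linear bound for all graphs to this special case by the induction of Section~\ref{s:final} alone.

\begin{que}
Is there a constant $K$ such that, for all sufficiently large $t$, each non-null graph with no $K_t$ minor has a $Kt$-island with at most $t^{11/10}$ vertices?
\end{que}

\end{document}
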